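\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\De}{\Delta}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bPic}{\mathbf{Pic}}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
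\DeclareMathOperator{\di}{div}

\begin{document}

\title[On Li's theorem on the relative cone conjecture]{A short proof of Li's theorem on the relative Morrison-Kawamata cone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the existence of good minimal models, Li proved that a covering of the movable cone by the translates of a polyhedral cone lifts, on rational classes, from the generic fiber of a terminal Calabi-Yau fibration to the fibration itself. We give a short proof, which reduces the main step to abelian varieties by restricting divisors to one orbit of the connected automorphism group. The proof also applies to klt pairs and to irrational classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A good minimal model is a Calabi-Yau fibration over its canonical model, and its small modifications are recorded by the relative movable cone. The Morrison-Kawamata cone conjecture \cite{Mor93, Kaw97, Tot10} predicts that this cone is rational polyhedral up to pseudo-automorphisms. Li and Zhao isolated the following covering form of the conjecture.

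\begin{conjecture}[{\cite[Conjecture 1.2 (1)]{LZ25}}]\label{conj}
For every klt Calabi-Yau fiber space $(X,\De)\to S$, the $\PsAut(X/S,\De)$-translates of some polyhedral cone in $\Eff(X/S)$ cover $\Mov(X/S)$.
\end{conjecture}

One would like to deduce this from the same statement for the generic fiber $X_\eta$. Finiteness results in relative dimension at most two were obtained in this spirit in \cite{Kaw97, FHS25, MS24}, and fibrations with regular fibers were studied in \cite{LZ25}. Fibers of arbitrary dimension and irregularity are the subject of Li's theorem \cite[Theorem 1.3]{Li23}. We give a short proof of that theorem, in the following form.

\begin{theorem}\label{thm: main}
Let $f:(X,\De)\to S$ be a klt Calabi-Yau fiber space, and suppose that effective klt pairs of dimension $\dim(X/S)$ have good minimal models. Let $P_\eta\subset\Eff(X_\eta)$ be a polyhedral cone with
\[
\PsAut(X_\eta,\De_\eta)\cdot P_\eta\supset\Mov(X_\eta).
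\]
Then some rational polyhedral cone $Q\subset\Mov(X/S)$ satisfies $\PsAut(X/S,\De)\cdot Q=\Mov(X/S)$. In particular,
\[
\PsAut(X/S,\De)\cdot\bigl(Q\cap N^1(X/S)_\Q\bigr)=\Mov(X/S)_\Q.
\]
\end{theorem}

Li's statement is the last equality, for terminal pairs. We derive Theorem \ref{thm: main} from a result on effective divisors whose proof uses no minimal model theory.

\begin{theorem}\label{thm: effective}
Let $f:(X,\De)\to S$ be a klt Calabi-Yau fiber space and let $P_\eta\subset\Eff(X_\eta)$ be any polyhedral cone. There is a rational polyhedral cone $\Pi\subset\Eff(X/S)$ such that, for every effective $\R$-divisor $D$ on $X$,
\[
[D_\eta]\in\PsAut(X_\eta,\De_\eta)\cdot P_\eta\quad\Longrightarrow\quad[D]\in\PsAut(X/S,\De)\cdot\Pi.
\]
\end{theorem}

The finiteness statements \cite[Theorem 1.4, Corollary 1.6]{Li23} follow as well.

\begin{corollary}\label{cor: finite}
Under the hypotheses of Theorem \ref{thm: main}, the targets of contractions over $S$ from small $\Q$-factorial modifications of $X/S$ fall into finitely many isomorphism classes over $S$. So do the varieties that are minimal models of $(X/S,\De)$.
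\end{corollary}

Here is the idea of the proof. If $X_\eta$ is irregular, two effective divisors $B,D$ with $B_\eta\equiv D_\eta$ may have different classes in $N^1(X/S)$, even modulo vertical divisors. Following \cite{Kaw97, Li23}, we reduce the difference to a bounded one using the rational points of the abelian variety $A=\bAut^0(X_\eta,\De_\eta)$. The main step is to show that $D_\eta-B_\eta$ is a linear combination of the classes $g^*B_\eta-B_\eta$, where $g$ runs through these points.

In \cite{Li23} this is done by passing to a minimal model on which $B$ is semi-ample, and then to the target of the resulting contraction. That route needs the canonical bundle formula, the structure of the Albanese maps of source and target, Blanchard's lemma and its descent to non-closed fields, and the invariance of $\bAut^0$ under small modifications.

We instead pull the divisors back along an orbit map $A_{\bar\eta}\to X_{\bar\eta}$. This map induces an isogeny on $\bPic^0$, by a count of dimensions, and a general orbit keeps both divisors effective. So it is enough to treat an abelian variety acting on itself, where the assertion is classical for rational divisors. None of the tools in the previous paragraph is needed. Since $B$ only has to be effective, we also avoid replacing $P_\eta$ by a movable cone and lifting it to $\Mov(X/S)$. Good minimal models enter once, to show that $\Pi\cap\Mov(X/S)$ is rational polyhedral.

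The closest later work is that of Li and Zheng \cite{LZh26}, who go further and construct genuine fundamental domains. On the way they describe the fibers of $\Eff(X/S)\to\Eff(X_\eta)$ in terms of translations, for klt pairs and real classes. We therefore claim no priority for these two extensions; our contribution is the proof. Their construction, outlined in \cite[\S\S1.2--1.3]{LZh26}, rests on a uniform version of \cite[Theorem 4.9]{Li23}, a splitting of the N\'eron-Severi space, and a family of semidefinite forms obtained from the Rosati involution. These are not used here. Our parallelepiped of translates comes from \cite[\S5]{Li23}, and our use of Shokurov polytopes comes from \cite{LZ25, Li23}. Restricting line bundles to orbits is a classical device in the proof of the Nishi-Matsumura theorem (see \cite[Chapter 2]{BSU13} and \cite[\S3]{Xu20}).

Apart from textbook material, the proof of Theorem \ref{thm: main} quotes three results, Theorems \ref{thm: HX}, \ref{thm: polytope} and \ref{thm: Xu}. All three are also quoted inputs of \cite{Li23}. No result proved in \cite{Li23} or \cite{LZh26} is assumed.

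Section \ref{sec: prelim} fixes the notation and proves two preparatory lemmas. Section \ref{sec: groups} contains the orbit argument. Theorems \ref{thm: effective} and \ref{thm: main} are proved in Section \ref{sec: main}, and Corollary \ref{cor: finite} in Section \ref{sec: finite}.

\section{Preliminaries}\label{sec: prelim}

The ground field $k$ is algebraically closed of characteristic $0$. As in \cite{Li23}, results published over $\mathbb C$ are applied over such fields by the Lefschetz principle. We refer to \cite{KM98} for singularities of pairs.

A \emph{fibration}, or \emph{contraction}, is a surjective projective morphism with connected fibers between normal quasi-projective varieties. A \emph{klt Calabi-Yau fiber space} $f:(X,\De)\to S$ consists of a fibration and a $\Q$-factorial klt pair with $K_X+\De\sim_\R0/S$. We fix one, and put $K=k(S)$ and $\eta=\operatorname{Spec}K$. The generic fiber $X_\eta$ is a normal, $\Q$-factorial, geometrically integral projective variety over $K$. A prime divisor on or over $X$ is \emph{horizontal} if it dominates $S$, and \emph{vertical} otherwise. For an abelian group $M$ we write $M_\R=M\otimes_\Z\R$.

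\subsection{Cones}

A (rational) polyhedral cone is the set of non-negative combinations of finitely many (rational) vectors. It may contain lines. Let $N^1(X/S)$ be the space of $\R$-divisors modulo numerical equivalence over $S$. A Cartier divisor is \emph{movable} if its base locus over $S$ has codimension at least $2$. Such a divisor is linearly equivalent over $S$ to an effective one, and its restriction to $X_\eta$ is movable. The convex cones $\Eff(X/S)$ and $\Mov(X/S)$ are generated by the effective and by the movable Cartier divisors; no closure is taken. The subscript $\Q$ denotes their rational points. The same notation is used for $X_\eta$.

We abbreviate
\[
\Gamma=\PsAut(X/S,\De),\qquad\Gamma_\eta=\PsAut(X_\eta,\De_\eta).
\]
These are the groups of birational self-maps, over $S$ and over $K$ respectively, that are isomorphisms in codimension $1$ and preserve the support of the boundary. Thus $\Gamma\subset\Gamma_\eta$. Each group acts on the corresponding divisors and numerical classes, preserving the rational structure and the two cones. We write $\Gamma\cdot P=\bigcup_{g\in\Gamma}g^*P$.

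The relation $K_X+\De\sim_\R0/S$ amounts to finitely many rational linear equations in the coefficients of the divisors involved. Since the groups depend only on $\Supp\De$, we may perturb these coefficients and assume that $\De$ is a $\Q$-divisor with $K_X+\De\sim_\Q0/S$.

\subsection{Minimal models}

A \emph{minimal model} of a klt pair $(X/S,\Theta)$ is a birational contraction $\phi:X\dto Y$ over $S$, with $Y$ normal and projective over $S$, such that $K_Y+\phi_*\Theta$ is nef over $S$ and no log discrepancy decreases. It is \emph{good} if $K_Y+\phi_*\Theta$ is semi-ample over $S$. It is a \emph{log terminal model} if $Y$ is $\Q$-factorial and the log discrepancy of each contracted divisor strictly increases. In this subsection we assume, as in Theorem \ref{thm: main}, that projective klt pairs of dimension $\dim(X/S)$ and non-negative Kodaira dimension have good minimal models.

\begin{theorem}[{\cite[Theorem 2.12]{HX13}}]\label{thm: HX}
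Let $X\to S$ be a fibration and $(X,\Theta)$ a klt pair with rational boundary. If its very general fiber has a good minimal model, then $(X,\Theta)$ has a good log terminal model over $S$.
\end{theorem}

This applies to $\Theta=\De+\epsilon D$ for any effective $\Q$-divisor $D$ and small rational $\epsilon>0$. Recall that a log terminal model contracts only divisors in the relative stable base locus of $K_X+\Theta\sim_\Q\epsilon D/S$. Recall also that all minimal models are good as soon as one is. Hence
\begin{equation}\label{eq: semiample}
\text{an effective $\Q$-divisor that is nef over $S$ is semi-ample over $S$.}
\end{equation}

\begin{theorem}[{Shokurov polytopes; \cite[Theorem 2.7]{LZ25}, after \cite[Theorem 3.4]{SC11}}]\label{thm: polytope}
Every rational polyhedral cone $\Pi\subset\Eff(X/S)$ is a finite union of relatively open rational polyhedral cones $C$ with the following property. If $B,D$ are effective $\R$-divisors with classes in $C$, and $\epsilon>0$ is such that $(X,\De+\epsilon B)$ and $(X,\De+\epsilon D)$ are klt, then these two pairs have the same minimal models over $S$.
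\end{theorem}

The next lemma is a known consequence (cf.\ \cite[Lemma 2.5]{Li23}), and we include its proof.

\begin{lemma}\label{le: movable}
If $\Pi\subset\Eff(X/S)$ is a rational polyhedral cone, then so is $\Pi\cap\Mov(X/S)$. Moreover, $\Pi\cap\Mov(X/S)$ is a finite union of relatively open convex cones $C$, each of which becomes nef over $S$ on a small $\Q$-factorial modification $\phi_C:X\dto Y_C$ over $S$.
\end{lemma}

\begin{proof}
Let $C$ be a cone of Theorem \ref{thm: polytope} that meets $\Mov(X/S)$. It meets a cone spanned by finitely many movable Cartier divisors, and does so in a rational point. So $C$ contains the class of an effective movable Cartier divisor $D$. A log terminal model $\phi_C:X\dto Y_C$ of $(X/S,\De+\epsilon D)$ then contracts no divisor, and $(Y_C,\phi_{C*}\De)\to S$ is again a klt Calabi-Yau fiber space.

By Theorem \ref{thm: polytope}, the classes in $\phi_{C*}C$ are nef, and hence so are those in $\phi_{C*}\overline C$. The cone $\overline C$ is generated by classes of effective $\Q$-divisors. These are semi-ample on $Y_C$ by \eqref{eq: semiample}, so $\overline C\subset\Mov(X/S)$. Thus the convex cone $\Pi\cap\Mov(X/S)$ is the union of these finitely many $C$, and is generated by the generators of their closures.
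\end{proof}

\subsection{Pseudo-automorphisms of the generic fiber}

In \cite{Li23} the groups $\Gamma$ and $\Gamma_\eta$ are identified for terminal pairs. This is standard if $\De=0$. A boundary requires some care, as Faucher observed (see \cite[\S1.5]{LZh26}). The following lemma is all we need.

\begin{lemma}\label{le: index}
The subgroup $\Gamma\subset\Gamma_\eta$ has finite index.
\end{lemma}

\begin{proof}
Identify prime divisors over $X$ with their valuations $v$, let $a(v)$ be the log discrepancy with respect to $(X,\De)$, and put $gv=v\circ g^*$ for $g\in\Gamma_\eta$. The valuations $v$ and $gv$ agree on $K$, so they have the same center on $S$. Let $\Gamma'\subset\Gamma_\eta$ be the finite index subgroup fixing each component of $\De_\eta$. We first show that $\Gamma'$ preserves $a$.

Choose $m>0$, a rational $m$-canonical form $\omega$ on $X$, and a Cartier divisor $L$ on $S$ with $\di(\omega)+m\De=f^*L$. Then $m(a(v)-1)=v(\omega)-v(f^*L)$. For $g\in\Gamma'$, the function $u=g^*\omega/\omega$ has neither zeros nor poles on $X_\eta$. So $u\in K^*$, and
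\[
a(gv)=a(v)+v(u)/m.
\]
For a prime divisor $P\subset S$, consider the log canonical threshold
\[
t_P=\inf\{a(v)/e\mid v|_K=e\cdot\ord_P,\ e>0\}\in[0,\infty).
\]
As $g$ permutes these valuations and preserves $e$, we get $t_P=t_P+\ord_P(u)/m$. Hence $u$ is a unit on the normal variety $S$, and $a(gv)=a(v)$ for all $v$.

The set $\mathcal E=\{v\mid a(v)\le1\}$ is therefore $\Gamma'$-invariant. It consists of the prime divisors on $X$ and finitely many exceptional divisors \cite[Proposition 2.36]{KM98}. Choose a closed set $Z\subsetneq S$ containing the images of its vertical exceptional members. The members of $\mathcal E$ lying over $Z$ form a finite invariant set, so a finite index subgroup of $\Gamma'$ fixes each of them. An element of this subgroup permutes the other vertical members of $\mathcal E$, all of which lie on $X$. It also permutes the horizontal prime divisors of $X$, because it belongs to $\Gamma_\eta$. So it is a pseudo-automorphism of $X$, and it preserves $\De$ because it preserves $a$.
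\end{proof}

\section{Abelian varieties acting on log Calabi-Yau varieties}\label{sec: groups}

All fields in this section have characteristic $0$. Let $\bAut^0(Y,\Theta)$ denote the identity component of the group scheme of automorphisms of $Y$ preserving $\Supp\Theta$. Its formation commutes with field extensions. We need one fact about it, which goes back to work of Kawamata \cite{Kaw85} and Ambro \cite{Amb05}.

\begin{theorem}[{\cite[Theorem 4.5 (1)]{Xu20}}]\label{thm: Xu}
If $(Y,\Theta)$ is a projective klt pair over an algebraically closed field and $K_Y+\Theta\sim_\Q0$, then $\bAut^0(Y,\Theta)$ is an abelian variety of dimension $h^1(Y,\cO_Y)$.
\end{theorem}

Let an abelian variety $A$, written multiplicatively, act on a normal, geometrically integral projective variety $Y$. We recall some standard facts \cite{Kle05}. Extending the ground field is injective on $\Pic(Y)$ and preserves numerical equivalence. The scheme $\bPic^0(Y)$ is an abelian variety of dimension $h^1(Y,\cO_Y)$. Over an algebraically closed field, the numerically trivial classes in $\Pic(Y)_\R$ form the subspace $\Pic^0(Y)_\R$.

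For a line bundle $L$, the morphism $\varphi_L:A\to\bPic^0(Y)$, $a\mapsto a^*L-L$, preserves the origin and is therefore a homomorphism. By linearity, for all rational points $a,b$ of $A$ and all $L\in\Pic(Y)_\R$,
\begin{equation}\label{eq: square}
(ab)^*L-L=(a^*L-L)+(b^*L-L).
\end{equation}
We begin with $A$ acting on itself by translations.

\begin{lemma}\label{le: abelian}
Let $B\equiv D$ be effective $\R$-divisors on an abelian variety $A$ over an algebraically closed field. Then $D-B\in\Span_\R\{a^*B-B\mid a\in A\}$ in $\Pic(A)_\R$.
\end{lemma}

\begin{proof}
Suppose first that $B$ is ample. We claim that the span is all of $\Pic^0(A)_\R$. For integral $B$ this holds because $\varphi_B$ is an isogeny. For real $B$, put $n=\dim A$ and $\hat A=\bPic^0(A)$, and fix an isogeny $\psi:\hat A\to A$. For every line bundle $L$, the endomorphism $\alpha_L=\varphi_L\circ\psi$ is annihilated by its characteristic polynomial, whose constant term is
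\[
\deg\alpha_L=\deg\psi\cdot(L^n/n!)^2
\]
\cite[\S16, and \S19, Theorem 4]{Mum70}. As $\alpha_L$ is linear in $L$, these are polynomial identities in $L$, and they persist for real coefficients. Since $B^n>0$, the element $\alpha_B$ is invertible in $\End(\hat A)_\R$. It thus acts surjectively on $\Pic^0(A)_\R$, which proves the claim.

In general, let $H$ be the identity component of the stabilizer of $\Supp B$, and let $\pi:A\to A/H$ be the quotient. As $\pi$ is smooth with connected fibers, a divisor whose support does not dominate $A/H$ is a pullback. In particular $B=\pi^*B'$, where $B'\ge0$ and $\Supp B'$ has finite stabilizer. The reduced divisor $B'_{\rm red}$ is ample by \cite[\S6, Application 1]{Mum70}. For small $\epsilon>0$, the divisor $B'-\epsilon B'_{\rm red}$ is effective, hence nef, so $B'$ is ample too.

The restriction of $D$ to a general fiber of $\pi$ is effective and numerically trivial, hence zero. So $D=\pi^*D'$, and $D'\equiv B'$ because $\pi$ is surjective. Now apply the ample case to $B',D'$ and pull back.
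\end{proof}

The next proposition takes the place of \cite[Theorem 4.9]{Li23}.

\begin{proposition}\label{prop: orbit}
Let $Y$ be a normal, geometrically integral projective variety over a field $K$, with a faithful action of an abelian variety $A$ over $K$ of dimension $h^1(Y,\cO_Y)$. Let $B\equiv D$ be non-negative real combinations of effective Cartier divisors on $Y$. Then
\[
D-B\in\Span_\R\{g^*B-B\mid g\in A(K)\}\quad\text{in }\Pic(Y)_\R.
\]
\end{proposition}

\begin{proof}
Assume first that $K$ is algebraically closed. Choose a closed point $y\notin\Supp(B+D)$, and let $o:A\to Y$ be the equivariant map $a\mapsto ay$. The identity component of the stabilizer of $y$ is an abelian variety. It acts trivially on each finite-dimensional space $\cO_{Y,y}/\mathfrak m_y^r$, hence on $Y$, and so it is trivial. Thus $o$ is finite.

If $L$ is ample on $Y$, then $o^*L$ is ample, so $o^*\circ\varphi_L=\varphi_{o^*L}$ is surjective. Hence
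\[
o^*:\bPic^0(Y)\longrightarrow\bPic^0(A)
\]
is a surjection of abelian varieties of the same dimension. Its kernel is finite, and so $o^*$ is injective on $\Pic^0(Y)_\R$.

By the choice of $y$, the pullbacks $o^*B\equiv o^*D$ are effective divisors. Lemma \ref{le: abelian} gives $a_i\in A$ and $t_i\in\R$ such that the relation
\begin{equation}\label{eq: relation}
D-B=\sum_it_i(a_i^*B-B)
\end{equation}
holds after applying $o^*$. Both sides lie in $\Pic^0(Y)_\R$, so it holds on $Y$.

For arbitrary $K$, we obtain \eqref{eq: relation} over a finite Galois extension of $K$, say of degree $d$. Sum its Galois conjugates and use \eqref{eq: square}. This gives $d(D-B)=\sum_it_i(g_i^*B-B)$, where $g_i=\prod_\sigma\sigma(a_i)\in A(K)$.
\end{proof}

\section{From the generic to the relative cone conjecture}\label{sec: main}

\begin{proof}[Proof of Theorem \ref{thm: effective}]
There are three steps.

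\medskip
\noindent Step 1. We reduce to finitely many divisors.

By Lemma \ref{le: index}, $\Gamma_\eta\cdot P_\eta$ is the union of the $\Gamma$-translates of finitely many polyhedral cones in $\Eff(X_\eta)$. Choose prime divisors $B_1,\dots,B_r$ on $X$ whose restrictions to $X_\eta$ generate a cone containing all of these. After moving $D$ by an element of $\Gamma$, we need only treat effective divisors $D$ such that
\begin{equation}\label{eq: DB}
D_\eta\equiv B_\eta,\qquad\text{where } B=\sum_ib_iB_i\ \text{ and }\ b_i\ge0.
\end{equation}

\medskip
\noindent Step 2. We construct $\Pi$.

Let $V\subset N^1(X/S)$ be the span of the vertical prime divisors. It is a $\Gamma$-invariant rational subspace. If $E$ is a vertical prime divisor and $H$ is an effective Cartier divisor on $S$ containing $f(E)$, then $-[E]=[f^*H-E]$ is an effective class. Hence $V\subset\Eff(X/S)$.

Put $W=N^1(X/S)/V$. A divisor that is $\R$-linearly trivial on $X_\eta$ is $\R$-linearly equivalent to a vertical one. So there is a well-defined, surjective, $\Gamma$-equivariant linear map
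\begin{equation}\label{eq: closure}
\Pic(X_\eta)_\R\longrightarrow W,\qquad M_\eta\longmapsto[M]\bmod V.
\end{equation}

By Theorem \ref{thm: Xu} applied to the geometric generic fiber, $A=\bAut^0(X_\eta,\De_\eta)$ is an abelian variety of dimension $h^1(X_\eta,\cO_{X_\eta})$. By Lemma \ref{le: index}, the group $G=\Gamma\cap A(K)$ has finite index in $A(K)$. For $g\in G$, put $N_g=g^*-1\in\End(W)$. Then
\begin{equation}\label{eq: N}
N_{gh}=N_g+N_h\qquad\text{and}\qquad N_gN_h=0.
\end{equation}
The first equality follows from \eqref{eq: square} and \eqref{eq: closure}. The second follows from the first, since $1+N_{gh}=(1+N_g)(1+N_h)$.

As $\End(W)$ has finite dimension, we can choose $g_1,\dots,g_s\in G$ such that every $N_g$ is a real linear combination of the operators $N_j=N_{g_j}$. Define
\[
\Pi=V+\Cone\bigl([(g_1^{e_1}\cdots g_s^{e_s})^*B_i]\ \big|\ 1\le i\le r,\ e\in\{0,1\}^s\bigr).
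\]
This is a rational polyhedral cone in $\Eff(X/S)$.

\medskip
\noindent Step 3. We move $D$ into $\Pi$.

Let $D$ and $B$ be as in \eqref{eq: DB}. By Proposition \ref{prop: orbit}, $D_\eta-B_\eta$ lies in the span of the classes $g^*B_\eta-B_\eta$ with $g\in A(K)$. Every such $g$ has a positive power in $G$, so by \eqref{eq: square} the elements of $G$ suffice. Applying \eqref{eq: closure}, we find $t_1,\dots,t_s\in\R$ with
\[
[D]=\Bigl(1+\sum_jt_jN_j\Bigr)[B]\quad\text{in }W.
\]
Take $g=\prod_jg_j^{-\lfloor t_j\rfloor}\in\Gamma$. By \eqref{eq: N},
\[
g^*[D]=\Bigl(1+\sum_j(t_j-\lfloor t_j\rfloor)N_j\Bigr)[B]\quad\text{in }W.
\]
A point of the cube $[0,1]^s$ is a convex combination of its vertices. Hence, modulo $V$, the class $g^*[D]$ is a convex combination of the classes
\[
\Bigl(1+\sum_je_jN_j\Bigr)[B]=\sum_ib_i\,[(g_1^{e_1}\cdots g_s^{e_s})^*B_i],\qquad e\in\{0,1\}^s.
\]
Therefore $g^*[D]\in\Pi$.
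\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $\Pi$ from Theorem \ref{thm: effective}. Every class in $\Mov(X/S)$ is represented by an effective $\R$-divisor $D$ with $[D_\eta]\in\Mov(X_\eta)\subset\Gamma_\eta\cdot P_\eta$. So $\Mov(X/S)\subset\Gamma\cdot\Pi$. The cone $Q=\Pi\cap\Mov(X/S)$ is rational polyhedral by Lemma \ref{le: movable}, and $\Gamma\cdot Q=\Mov(X/S)$ because $\Mov(X/S)$ is $\Gamma$-invariant. Intersecting with the $\Gamma$-invariant set $N^1(X/S)_\Q$ gives the last assertion.
\end{proof}

\section{Finiteness of contractions and minimal models}\label{sec: finite}

The deduction follows the lines of \cite[\S6.1]{Li23}.

\begin{proof}[Proof of Corollary \ref{cor: finite}]
Decompose the cone $Q$ of Theorem \ref{thm: main} into finitely many cones $C$ as in Lemma \ref{le: movable}. Let $X'\to Z$ be a contraction over $S$ from a small $\Q$-factorial modification of $X$. Pull back an effective very ample divisor from $Z$, and let $D$ be its strict transform on $X$. Then $[D]\in\Mov(X/S)$ and
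\[
Z\simeq\Proj_S\bigoplus_{m\ge0}f_*\cO_X(mD).
\]
Isomorphisms in codimension $1$ over $S$ do not change this algebra, so we may assume that $[D]$ lies in one of the cones $C$. By \eqref{eq: semiample}, the divisor $\phi_{C*}D$ is semi-ample over $S$, and it defines a contraction $Y_C\to Z$.

A curve in a fiber of $Y_C\to S$ gives a non-negative linear function on the relatively open cone $\phi_{C*}C$. If this function vanishes at one point of the cone, it vanishes on the whole cone. So the curves contracted by $Y_C\to Z$ depend only on $C$, and hence so does $Z$. This proves the first assertion.

Now let $X\dto Z$ be a minimal model of $(X/S,\De)$, where $\De$ is the original real boundary, and let $\De_Z$ be the pushforward of $\De$. Since $K_X+\De\sim_\R0/S$, the map is crepant. Thus $(Z,\De_Z)$ is klt, and the contracted divisors have log discrepancy at most $1$ with respect to it. By \cite[Corollary 1.4.3]{BCHM10}, some projective birational morphism $X'\to Z$ with $X'$ $\Q$-factorial extracts exactly these divisors. Then $X'$ is a small modification of $X$, and the first assertion applies.
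\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb05]{Amb05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BSU13]{BSU13} M. Brion, P. Samuel and V. Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem[FHS25]{FHS25} S. Filipazzi, C. Hacon and R. Svaldi, \emph{Boundedness of elliptic Calabi-Yau threefolds}, J. Eur. Math. Soc. (2025).

\bibitem[HX13]{HX13} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Kaw85]{Kaw85} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

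\bibitem[Kaw97]{Kaw97} Y. Kawamata, \emph{On the cone of divisors of Calabi-Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997), 665--687.

\bibitem[Kle05]{Kle05} S. Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005, 235--321.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Li23]{Li23} Z. Li, \emph{On the relative Morrison-Kawamata cone conjecture (II)}, arXiv:2309.04673, version of September 2023.

\bibitem[LZ25]{LZ25} Z. Li and H. Zhao, \emph{On the relative Morrison-Kawamata cone conjecture}, Proc. Lond. Math. Soc. (2025); numbering as in the revised version of arXiv:2206.13701.

\bibitem[LZh26]{LZh26} Z. Li and Z. Zheng, \emph{On the relative Morrison-Kawamata cone conjecture (III): fundamental domains for degenerate cones}, arXiv:2612.23839.

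\bibitem[MS24]{MS24} J. Moraga and T. Stark, \emph{The geometric cone conjecture in relative dimension two}, arXiv:2409.13068.

\bibitem[Mor93]{Mor93} D. Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque \textbf{218} (1993), 243--271.

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[SC11]{SC11} V. V. Shokurov and S. R. Choi, \emph{Geography of log models: theory and applications}, Cent. Eur. J. Math. \textbf{9} (2011), 489--534.

\bibitem[Tot10]{Tot10} B. Totaro, \emph{The cone conjecture for Calabi-Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010), 241--263.

\bibitem[Xu20]{Xu20} J. Xu, \emph{Homogeneous fibrations on log Calabi-Yau varieties}, Manuscripta Math. \textbf{162} (2020), 389--401.

\end{thebibliography}

\end{document}
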